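\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\exm}{\operatorname{ex}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that almost all permutation matrices have bounded saturation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation function $\sat(n,P)$ of a 0-1 matrix $P$ is the least number of ones in a maximal $P$-avoiding $n \times n$ 0-1 matrix. Geneson confirmed a conjecture of Fulek and Keszegh by showing that $\sat(n,P) = O(1)$ for almost all $k \times k$ permutation matrices $P$. Berendsohn later showed that this holds for every indecomposable permutation matrix. Both proofs involve substantial case analysis.

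We give a short, self-contained proof of Geneson's theorem. We take a matrix that Berendsohn built from two partial copies of $P$, and show that it almost always avoids $P$ because all of its inversions are shorter than the longest inversion of $P$. The proof shows that all but at most $24(k-1)!$ of the $k \times k$ permutation matrices $P$ satisfy $\sat(n,P) \le 16k^2$ for every $n$.
\end{abstract}

\noindent {\bf Keywords} saturation functions, permutation matrices, pattern avoidance, 0-1 matrices

\noindent {\bf AMS subject classification} 05D99 \bigskip

\section{Introduction}

A 0-1 matrix $A$ \emph{contains} a 0-1 matrix $P$ if $A$ has a submatrix of the same dimensions as $P$ with a one wherever $P$ has a one. These ones of $A$ form a \emph{copy} of $P$. If there is no copy, then $A$ \emph{avoids} $P$. The largest number of ones in an $n \times n$ 0-1 matrix avoiding $P$ is the extremal function $\exm(n,P)$. F\"uredi \cite{furedi} used this function to bound the number of unit distances in convex polygons, and F\"uredi and Hajnal \cite{fh} began its systematic study. Marcus and Tardos \cite{mt} showed that it is $O(n)$ when $P$ is a permutation matrix, which settled the Stanley-Wilf conjecture.

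Saturation problems, which were first studied for graphs \cite{ehm,kt}, ask how sparse a maximal structure can be. A 0-1 matrix is \emph{saturating} for $P$ if it avoids $P$ and none of its zeroes can be changed to a one without creating a copy of $P$. We write $\sat(n,P)$ for the least number of ones in such a matrix of dimensions $n \times n$. Brualdi and Cao \cite{bc} were the first to consider this problem. Fulek and Keszegh \cite{fk} showed that $\sat(n,P)$ is always $O(1)$ or $\Theta(n)$. They found a $5 \times 5$ permutation matrix for which it is $O(1)$, and conjectured that there are many other examples.

Geneson \cite{geneson} proved the conjecture by showing that almost all $k \times k$ permutation matrices have bounded saturation functions. His proof arranges four partial copies of $P$, examines the ways in which a copy of $P$ could be split among them, and then counts four classes of exceptional matrices. Berendsohn \cite{b2} went on to prove that a permutation matrix has bounded saturation function exactly when it is \emph{indecomposable}, meaning that neither it nor its mirror image is block diagonal with two nonzero blocks. This is a stronger theorem, and its proof is considerably longer, with three separate constructions based on induced paths in the inversion graph.

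We prove Geneson's theorem by comparing two numbers. Rows are numbered from the top. A \emph{rising pair}, or inversion, in a 0-1 matrix $A$ consists of two ones, one of which is strictly above and strictly to the right of the other. Its \emph{height} is the difference between their row numbers. Let $h(A)$ be the greatest height of a rising pair in $A$, or $0$ if there is none. Passing from $P$ to a copy of $P$ can only move rows farther apart, so
\begin{equation}\label{eq:h}
h(A) < h(P) \quad \text{implies that $A$ avoids $P$.}
\end{equation}

Let $P$ be a $k \times k$ permutation matrix with $k \ge 2$. Throughout the paper, $s$ is the row of its leftmost one and $t$ is the row of its rightmost one. If $s < t$, we say that $P$ is \emph{steep} when
\[
h(P) \ge k-g, \qquad \text{where } g = \min(s-1,\ t-s,\ k-t).
\]
If $s > t$, we say that $P$ is steep when its mirror image, obtained by reversing the order of the columns, is steep. For a typical $P$, the number $g$ has order $k$ while $h(P)$ is very close to $k$, so the condition holds with room to spare.

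The closest earlier work is Berendsohn's preprint \cite{b1}, which was partly incorporated into \cite{b2}. The matrix $V(P)$ below is his two-copy construction with its empty row removed. Joining two such matrices diagonally also comes from \cite{b1}, and padding with empty rows and columns comes from \cite{fk}. Berendsohn used heights of rising pairs to show that his construction avoids an indecomposable $P$ when, in our notation, $s<t$ and $h(P) \ge k-2$. That condition misses a positive proportion of permutation matrices. Our contribution is to show that a height comparison works for every steep matrix, and that almost all permutation matrices are steep.

Section \ref{sec:new} contains the whole proof and relies on no outside results. Section \ref{sec:disc} discusses its scope and some open problems.

\section{New results}\label{sec:new}

We prove Geneson's theorem in the following explicit form.

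\begin{thm}\label{mainth}
For $k \ge 2$, all but at most $24(k-1)!$ of the $k \times k$ permutation matrices $P$ satisfy $\sat(n,P) \le 16k^2$ for every $n$. In particular, $\sat(n,P) = O(1)$ for almost all $k \times k$ permutation matrices $P$.
\end{thm}

The proof has a deterministic part and a counting part. We begin with the former.

\begin{thm}\label{steepth}
If a $k \times k$ permutation matrix $P$ and its transpose $P^{T}$ are both steep, then $\sat(n,P) \le 16k^2$ for every $n$.
\end{thm}

\begin{proof}
Let $L$ be $P$ with row $t$ and column $k$ deleted, and let $R$ be $P$ with row $s$ and column $1$ deleted. In each of them, draw a horizontal line where the deleted row used to be. Place $L$ directly to the left of $R$ so that the two lines join into one, which we call the \emph{seam}. Fill out the result with zeroes to get a matrix $V = V(P)$ with $k-1+|t-s|$ rows and $2k-2$ columns, as in Figure \ref{fig:v}.

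\begin{figure}[ht]
\small
\[
P = \begin{bmatrix}
0&0&0&\one&0&0&0\\
0&0&0&0&0&\one&0\\
\one&0&0&0&0&0&0\\
0&0&\one&0&0&0&0\\
0&0&0&0&0&0&\one\\
0&\one&0&0&0&0&0\\
0&0&0&0&\one&0&0
\end{bmatrix}
\qquad
V = \left[\begin{array}{cccccc|cccccc}
0&0&0&\one&0&0& & & & & & \\
0&0&0&0&0&\one& & & & & & \\
\one&0&0&0&0&0&0&0&\one&0&0&0\\
0&0&\one&0&0&0&0&0&0&0&\one&0\\ \hline
0&\one&0&0&0&0&0&\one&0&0&0&0\\
0&0&0&0&\one&0&0&0&0&0&0&\one\\
 & & & & & &\one&0&0&0&0&0\\
 & & & & & &0&0&0&\one&0&0
\end{array}\right]
\]
\caption{A steep matrix with $s=3$, $t=5$, $g=2$, $h(P)=5$, and $h(V)=4$. The horizontal line is the seam, and the zeroes outside $L$ and $R$ are left blank.}
\label{fig:v}
\end{figure}

First we show that $V$ avoids $P$. Mirroring $P$ also mirrors $V$, so for this step we may assume that $s<t$. By \eqref{eq:h}, it is enough to check that every rising pair in $V$ has height less than $h(P)$.
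\begin{enumerate}
\item Suppose that the pair meets both $L$ and $R$. Its lower one is in $L$, which ends at row $k-1$, and its upper one is in $R$, which starts at row $t-s+1$. So its height is less than $k-(t-s) \le k-g \le h(P)$.

\item Suppose that the pair lies within $L$ or within $R$. Then it comes from a rising pair of $P$ in some rows $a<b$, and its height is at most $b-a$. We are done unless $b-a = h(P)$. In that event $b-a \ge k-g$, which forces $a \le g < s$ and $b > k-g \ge t$. The deleted row therefore lies between $a$ and $b$, and the height in $V$ is $h(P)-1$.
\end{enumerate}

Since $P^T$ is steep as well, the matrix $H = V(P^T)^T$, whose seam is vertical, also avoids $P$. Define
\[
M = \begin{bmatrix} 0 & H \\ V & 0 \end{bmatrix} \text{ if } s<t,
\qquad
M = \begin{bmatrix} V & 0 \\ 0 & H \end{bmatrix} \text{ if } s>t.
\]
A copy of $P$ in $M$ would need ones from both blocks, so its leftmost one would be in $V$ and its rightmost one would be in $H$. By the choice of $M$, these two ones would be in the wrong vertical order. Thus $M$ avoids $P$.

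The theorem is trivial for $n \le 4k$, so let $n > 4k$. The matrix $M$ has at most $4k$ rows and at most $4k$ columns. Enlarge it to $n \times n$ by inserting rows of zeroes along the seam of $V$ and columns of zeroes along the seam of $H$. The enlarged matrix still avoids $P$, because $P$ has no empty row or column. A one placed anywhere in an inserted row is to the right of all of $L$ or to the left of all of $R$, so it completes $L$ or $R$ to a copy of $P$. In the same way, a one placed in an inserted column forms a copy of $P$ with part of $H$.

Now keep adding ones to the enlarged matrix for as long as this can be done while avoiding $P$. The final matrix is saturating for $P$. Its inserted rows and columns are still empty, so it has at most $(4k)^2$ ones.
\end{proof}

It remains to count the matrices that are not steep.

\begin{lem}\label{almostall}
For $k \ge 2$, a uniformly random $k \times k$ permutation matrix fails to be steep with probability at most $12/k$.
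\end{lem}

\begin{proof}
By mirror symmetry we may condition on $s<t$, so that $(s,t)$ is uniform among $\binom{k}{2}$ pairs. For any $m \ge 0$, each of the equations $s-1=m$, $t-s=m$, and $k-t=m$ holds for at most $k-1$ of these pairs. Hence $g=m$ with probability at most $3(k-1)/\binom{k}{2} = 6/k$.

Now fix $s$ and $t$, and match row $i$ with row $k-g+i$ for $1 \le i \le g$. Since $g<s<t \le k-g$, these $g$ pairs of rows are disjoint and do not include $s$ or $t$. Exchanging the two rows of a pair changes whether their ones form a rising pair, and affects neither $s$, $t$, nor the other pairs. So the $g$ pairs are rising independently, each with probability $1/2$. A single rising pair among them has height $k-g$ and makes the matrix steep. The probability of failure is therefore at most
\[
\sum_{m \ge 0} \frac{6}{k} \cdot 2^{-m} = \frac{12}{k}. \qedhere
\]
\end{proof}

Applying Lemma \ref{almostall} to $P$ and to $P^T$, we see that the hypothesis of Theorem \ref{steepth} fails for at most $(24/k)\,k! = 24(k-1)!$ matrices. This proves Theorem \ref{mainth}.

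\section{Discussion}\label{sec:disc}

Theorem \ref{mainth} retains both quantitative conclusions of \cite{geneson}: the bound $O(k^2)$ on the saturation function, and the bound $O((k-1)!)$ on the number of exceptions. As observed there, the second bound has the right order of magnitude. Indeed, Fulek and Keszegh \cite{fk} proved that $\sat(n,P) = \Theta(n)$ when $P$ is block diagonal with two nonzero blocks, and this applies to the $(k-1)!$ permutation matrices with a one in the top left corner. We do not know the true order of $\sat(n,P)$ as a function of $k$ when $P$ is a typical permutation matrix and $n$ is large.

Our argument does not recover Berendsohn's characterization. For example, the matrix whose five rows have their ones in columns $3,1,5,2,4$ is indecomposable, but it has $g=1$ and $h(P)=3$, so it is not steep. The only property of $h$ that we needed for \eqref{eq:h} is that it is monotone under containment. Could another monotone parameter, with a suitable replacement for $V(P)$, give a short proof for all indecomposable permutation matrices?

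Saturation functions have also been studied for ordered graphs \cite{bk} and for multidimensional 0-1 matrices \cite{tsai,gt,bdgg}. Heights of pairs make sense in both settings, and it may be worth testing whether they give similarly short proofs about typical forbidden patterns there.

\end{document}
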